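\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mR}{\mathcal R}
\newcommand{\mA}{\mathcal A}
\newcommand{\mM}{\mathcal M}
\newcommand{\mG}{\mathcal G}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Weighted decay for Dirac operators]{A short proof of the weighted
dispersive estimate for massive Dirac operators in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Erdo\u{g}an, Green and Toprak: if both
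thresholds are regular, the massive Dirac evolution with a potential on $\R^2$
decays like $t^{-1}(\log t)^{-2}$ between logarithmically weighted $L^1$ and
$L^\infty$ spaces. The hypotheses, the weights and the loss of derivatives are
those of the original theorem. Near a threshold we write the resolvent so that
its logarithmic singularity appears only through its reciprocal, and the decay
then follows from Wiener's lemma.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of solutions
$\psi:\R^2\times\R\to\C^2$ of the Dirac equation
\begin{equation}\label{dirac}
i\partial_t\psi=H\psi,\qquad H=D_m+V(x),\qquad D_m=-i\alpha\cdot\nabla+m\beta .
\end{equation}
The mass $m$ is positive, $V(x)$ is a Hermitian matrix, and
$$
\alpha_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\alpha_2=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
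$$
Put $\mR_0(\lambda)=(D_m-\lambda)^{-1}$ and $\mR_V(\lambda)=(H-\lambda)^{-1}$.
Since $D_m^2=-\Delta+m^2$,
\begin{equation}\label{free}
\mR_0(\lambda)=(D_m+\lambda)k_\lambda,\qquad
k_\lambda:=(-\Delta+m^2-\lambda^2)^{-1}.
\end{equation}
We use the same symbol for a convolution operator and its kernel, and a
superscript $\pm$ for boundary values at $\lambda\pm i0$.

Our purpose is to give a simpler proof of the main theorem of \cite{EGT}. Let
$P_{ac}(H)$ denote the absolutely continuous spectral projection, and let
$w(x)=1+\log^+|x|$. Regularity of the thresholds is recalled in
Definition~\ref{def:reg}.

\begin{theorem}[Erdo\u{g}an--Green--Toprak]\label{th:main}
Let $V$ be Hermitian and continuous, with $|V(x)|\les\la x\ra^{-\delta}$ for some
$\delta>5$, and suppose that $m$ and $-m$ are regular. Then for every
$\nu>\frac72$,
$$
\big\|w^{-2}e^{-itH}P_{ac}(H)\la H\ra^{-\nu}f\big\|_{L^\infty}
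\les\frac1{|t|\log^2|t|}\,\|w^2f\|_{L^1},\qquad |t|>2 .
$$
\end{theorem}

In \cite{EGT} this is obtained by interpolating between two other theorems, an
unweighted $t^{-1}$ bound, which builds on \cite{EG2}, and a bound with
polynomial weights. For each of them the resolvents are split into several
pieces and the resulting products are estimated one at a time. Several products
are of size $1/t$ and have to be shown to cancel. We neither use nor reprove
those two theorems. We prove Theorem~\ref{th:main} directly, from three
observations.

First, the singularity $|x-y|^{-1}$ of the kernel of $\mR_0$, which is not
locally square integrable, can be removed at the outset by subtracting the
resolvent at one imaginary energy. This leaves only the scalar kernel $k_\lambda$
to be estimated. Second, near $\lambda=m$ this kernel is a multiple of
$\log(\lambda-m)$, plus a term independent of $\lambda$, plus a term whose Fourier
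transform in $\lambda$ already has the decay and the weights of
Theorem~\ref{th:main}. Third, after one row and one column are added to the
operator that has to be inverted, the logarithm enters the perturbed resolvent
only through $1/\log(\lambda-m)$, whose Fourier transform has the same decay.
Functions with this decay form an algebra closed under inversion, and the small
energy estimate follows. It involves no stationary phase and no cancellation of
$1/t$ terms, and it needs only $\delta>2$.

As is customary, we start from Stone's formula: for bounded Borel $\chi$ and
$f_1,f_2\in L^2$,
\begin{equation}\label{stone}
\la e^{-itH}P_{ac}(H)\chi(H)f_1,f_2\ra=\frac1{2\pi i}\int_\R
e^{-it\lambda}\chi(\lambda)\la[\mR_V^+-\mR_V^-](\lambda)f_1,f_2\ra\,d\lambda ,
\end{equation}
where the scalar boundary values exist for almost every $\lambda$.

The rate $t^{-1}(\log t)^{-2}$ goes back to Murata \cite{Mur}, who worked in
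weighted $L^2$ spaces. Kopylova \cite{Kop} treated the Dirac equation in such
spaces. For the Schr\"odinger equation on $\R^2$, the $L^1\to L^\infty$ bound is
due to Schlag \cite{Sc} and its logarithmically weighted improvement to
Erdo\u{g}an and Green \cite{EG1}. These papers, like \cite{EG2,EGT}, use
threshold expansions of the type developed by Jensen and Nenciu \cite{JN}. For
recent dispersive estimates for other planar Dirac operators see
\cite{CDYZ,EKS}.

The work closest to ours in method is Beceanu's paper \cite{Bec} on the planar
wave equation. He splits the free propagator into an integrable part and a rank
one tail, applies a Wiener theorem, and obtains time-integrated bounds with
logarithmic weights. Lemma~\ref{lem:free} is a Klein--Gordon version of his
splitting, with a bound that is pointwise in time. For operator valued Wiener
theorems in dispersive problems see also \cite{BG}. That inversion preserves
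pointwise tail bounds is classical in the scalar case \cite{CNW}. Adding a row
and a column is the standard device of a Grushin problem \cite{SZ}. Resolvent
identities with two spectral parameters have been used at the planar threshold
by Christiansen and Datchev \cite{CD}, following Vodev. Once the singularity has
been removed, our large energy argument is the dyadic stationary phase argument
of \cite{EG2,EGT}.

We use the same spectral theory as \cite{EGT}. The essential spectrum of $H$ is
$(-\infty,-m]\cup[m,\infty)$, see \cite{Th}. Let $L^{2,\sigma}=\la x\ra^{-\sigma}L^2$,
fix $\sigma>\frac12$ and $\lambda_0>m$, and write $z=\sqrt{\lambda^2-m^2}$. For
$\lambda>m$ the limits $k_\lambda^\pm$ and $\nabla k_\lambda^\pm$ exist and are
continuous in $\lambda$ in the norm of operators $L^{2,\sigma}\to L^{2,-\sigma}$,
and
\begin{equation}\label{lap0}
\sup_{\lambda\ge\lambda_0}\Big(\|zk_\lambda^\pm\|_{L^{2,\sigma}\to L^{2,-\sigma}}
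+\|\nabla k_\lambda^\pm\|_{L^{2,\sigma}\to L^{2,-\sigma}}\Big)<\infty ;
\end{equation}
see \cite{Ag} and \cite[Section 3]{EGG}. For $V$ as in Theorem~\ref{th:main}, the
limits $\mR_V^\pm(\lambda)$ exist between the same spaces for $|\lambda|>m$, and
\begin{equation}\label{lap}
\sup_{|\lambda|\ge\lambda_0}\|\mR_V^\pm(\lambda)\|_{L^{2,\sigma}\to L^{2,-\sigma}}<\infty .
\end{equation}
For large $|\lambda|$ this is \cite[Theorem 1.2]{EGG} and the comment following
it. On compact intervals it follows from \cite[Theorem 1.6]{GM} and the absence of
embedded eigenvalues \cite{BC}. We use \eqref{lap} only away from the thresholds.
Beyond these results we need only textbook facts, chiefly the asymptotics of
Bessel functions and van der Corput's lemma.

Section~\ref{sec:res} contains the resolvent identities and the expansion at the
threshold. Theorem~\ref{th:main} is proved in Section~\ref{sec:decay}, first for
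small and then for large energies. Three elementary lemmas on Fourier integrals
in one variable, which do not depend on the rest of the paper, are proved in
Section~\ref{sec:tech}.

\section{Resolvent identities and the expansion at threshold}\label{sec:res}

In this section we assume only that $V$ is Hermitian and
$|V(x)|\les\la x\ra^{-\delta}$ with $\delta>2$. Diagonalizing $V(x)$, with the
convention $\operatorname{sign}0=1$, we write $V=v^*Uv$, where
$U(x)=U(x)^*=U(x)^{-1}$ and $|v(x)|\les\la x\ra^{-\delta/2}$. Let
$M(\lambda)=U+v\mR_0(\lambda)v^*$. For nonreal $\lambda$ the resolvent identity
gives
\begin{equation}\label{symm}
M^{-1}=U-Uv\mR_Vv^*U,\qquad \mR_V=\mR_0-\mR_0v^*M^{-1}v\mR_0 .
\end{equation}

Let $X$ and $X^*$ be the spaces of spinors with norms $\|w^2f\|_{L^1}$ and
$\|w^{-2}f\|_{L^\infty}$. Since $w^2v\in L^2$, the maps $v:X^*\to L^2$ and
$v^*:L^2\to X$ are bounded. An integral kernel bounded by $w(x)^2w(y)^2$ defines
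an operator $X\to X^*$ of norm at most one. We will also use that
$w(x\pm y)\le2w(x)w(y)$.

Let $\e$ be the constant spinor $(1,0)^T$. We regard it also as a map
$\C\to X^*$, and write $\e^*:X\to\C$ for the integral of the first component.
The following is the definition of \cite{EG2,EGT}.

\begin{defin}\label{def:reg}
Let $G_0(x)=-\frac1{2\pi}\log|x|$, $\mG_0=(D_m+m)G_0$ and $T=U+v\mG_0v^*$. Let $Q$
be the orthogonal projection of $L^2$ onto $\{v\e\}^\perp$. The threshold $m$ is
\emph{regular} if $v\e\ne0$ and $QTQ$ is invertible on $QL^2$. For $-m$ one
replaces $\mG_0$ by $(D_m-m)G_0$ and $\e$ by $(0,1)^T$.
\end{defin}

\begin{rmk}\label{rmk:neg}
(i) The condition $v\e\ne0$ is implicit in \cite{EGT}, where $1-Q$ is the
projection onto this vector and one divides by its norm. If $v\e=0$, then
$H\e=m\e$, so $\e$ is an s-wave resonance.

(ii) It suffices to treat positive energies. Indeed, the antilinear involution
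$Cf=\alpha_1\bar f$ preserves $|f(x)|$, exchanges $(1,0)^T$ and $(0,1)^T$, and
satisfies $CD_mC=-D_m$. Thus $CHC=-(D_m+V')$ with $V'=-CVC$. Factor $V'$ using
$v'=CvC$ and $U'=-CUC$. Then $C$ conjugates the operator $QTQ$ for $V$ at $-m$ to
minus the operator $QTQ$ for $V'$ at $m$.
\end{rmk}

We now remove the local singularity. For $N\ge1$ let $\mu=i\Lambda N$ and
$S=\mR_0(\mu)$, where $\Lambda\ge1$ is a constant. We have
$k_\mu(x)=\frac1{2\pi}K_0(\kappa|x|)$ with $\kappa^2=m^2+|\mu|^2$, and
$|K_0(u)|+|K_0'(u)|\les u^{-1}e^{-u/2}$. Hence
$|S(x)|\les|x|^{-1}e^{-|\mu||x|/2}$, so $\int|S|w^2\,dx\les|\mu|^{-1}$, and
\begin{equation}\label{Sbound}
\|S\|+\|S^*\|\les(\Lambda N)^{-1}\quad\text{on each of } X,\ X^*,\ L^2 .
\end{equation}
Fix $\Lambda$ so that $VS$ and $VS^*$ have norm at most $\frac12$ on $X$ and on
$L^2$ for all $N\ge1$. Define
\begin{equation}\label{Gamma}
\mR_1(\lambda)=\mR_0(\lambda)-S,\qquad
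\Gamma(\lambda)=\mR_1-\mR_1v^*M^{-1}v\mR_1 .
\end{equation}
Since $\mR_1=(\lambda-\mu)S\mR_0=(\lambda-\mu)\mR_0S$ and
$S(D_m+\lambda)=1+(\lambda+\mu)S$, identity \eqref{free} becomes
\begin{equation}\label{R1}
\mR_1(\lambda)=L(\lambda)k_\lambda=k_\lambda L(\lambda),\qquad
L(\lambda):=(\lambda-\mu)+(\lambda^2-\mu^2)S .
\end{equation}
The differential operator $D_m+\lambda$ has thus been replaced by an operator
which is bounded on $X$ and on $X^*$. We write
$\widehat F(t)=\frac1{2\pi}\int e^{-it\lambda}F(\lambda)\,d\lambda$.

\begin{lemma}\label{lem:reduce}
Let $\chi\in C_c^\infty((0,\infty))$, and suppose that $M^\pm(\lambda)$ are
invertible on $L^2$ for all $\lambda\ne m$ in its support. Then
$$
\|e^{-itH}P_{ac}(H)\chi(H)\|_{X\to X^*}\le
4\,\big\|[\chi(\Gamma^+-\Gamma^-)]^\wedge(t)\big\|_{X\to X^*},
$$
where the Fourier integral is taken weakly on $C_c^\infty(\R^2)$.
\end{lemma}

\begin{proof}
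We have $1+SV=S(H-\mu)$ and $1+VS=(H-\mu)S$. For nonreal $\lambda$ it follows that
\begin{align*}
(1+SV)\mR_V(\lambda)(1+VS)
&=S(H-\mu)S+(\lambda-\mu)S^2+(\lambda-\mu)^2S\mR_V(\lambda)S\\
&=S(H-\mu)S+\Gamma(\lambda).
\end{align*}
In the last step we used \eqref{symm} and
$(\lambda-\mu)(S+\mR_1)S=\mR_1$. The term $S(H-\mu)S$ does not depend on $\lambda$.
So, with $K=e^{-itH}P_{ac}(H)\chi(H)$ and $f_1,f_2\in C_c^\infty$, \eqref{stone}
gives
$$
\la K(1+VS)f_1,(1+VS^*)f_2\ra
=-i\la[\chi(\Gamma^+-\Gamma^-)]^\wedge(t)f_1,f_2\ra .
$$
The resulting bound for the left side extends by density to
$f_1,f_2\in X\cap L^2$. On this space $1+VS$ and $1+VS^*$ are invertible, and their
inverses have norm at most $2$ on $X$.
\end{proof}

For the rest of the section we take $N=1$ and consider real $\lambda$ near $m$.
Set
$$
\omega(t)=\frac1{(2+|t|)\log^2(2+|t|)} .
$$
This function is even and integrable, and for $n=1,2,\dots$
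\begin{equation}\label{omega}
\omega(t/n)\le n^3\omega(t),\qquad \omega(s)\les\la t-s\ra^2\omega(t).
\end{equation}

\begin{defin}\label{def:A}
Let $Y,Z$ be Banach spaces. The class $\mA(Y,Z)$ consists of the norm continuous
functions $F(\lambda):Y\to Z$, defined for $\lambda$ near $m$, such that
$\|\widehat{\chi F}(t)\|\le C_\chi\,\omega(t)$ for all $\chi\in C_c^\infty$
supported in a sufficiently small neighborhood of $m$. We omit the spaces when
they are clear.
\end{defin}

By Lemma~\ref{lem:wiener}, $\mA$ contains the smooth functions and is closed under
products and inverses. Let
$$
p=-i(\lambda-m),\qquad g(\lambda)=-\frac m{2\pi}\log p ,
$$
with the principal branch of the logarithm. By Lemma~\ref{lem:log}, the functions
$1/g$ and $(\lambda-m)g$, extended by zero at $m$, belong to $\mA$.

\begin{lemma}\label{lem:free}
For $\lambda\ne m$ near $m$,
$$
k_\lambda^+(x)=\frac{g(\lambda)}{2m}+\ell(x)+a_\lambda(x),
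$$
where $\ell\in L^2(\R^2)$ is real and independent of $\lambda$, and
$a\in\mA(X,X^*)$.
\end{lemma}

\begin{proof}
Let $r=|x|>0$ and, for the moment, $\operatorname{Im}\lambda>0$. The kernel of
$(-\Delta_{\R^3}-\lambda^2)^{-1}$ at $(x,\tau)$ is $e^{i\lambda s}/(4\pi s)$, where
$s^2=r^2+\tau^2$. Integrating it against $e^{-im\tau}\,d\tau$ gives the classical
formula
$$
k_\lambda(x)=\int_0^\infty e^{i\lambda s}W(s)\,ds,\qquad
W(s)=\mathbf 1_{s>r}\frac{\cos m\tau}{2\pi\tau},\qquad \tau=\sqrt{s^2-r^2}.
$$
With $B(s)=W(s)-\frac{\cos ms}{2\pi s}$, we split it as
$$
k_\lambda(x)=\int_0^1W\,ds+\int_0^1(e^{i\lambda s}-1)W\,ds
+\int_1^\infty e^{i\lambda s}\frac{\cos ms}{2\pi s}\,ds
+\int_1^\infty e^{i\lambda s}B\,ds ,
$$
and let $\lambda$ approach the real axis in each term.

The first term is $\ell(x)$; it is bounded by $\mathbf 1_{r<1}\log(2/r)$. Since
$\int_0^1s|W|\,ds\le1$, the second term is smooth in $\lambda$, uniformly in $x$.
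The third term equals $\frac1{4\pi}\big(E(p)+E(p-2im)\big)$, where
$E(p)=\int_1^\infty e^{-ps}\frac{ds}s$. The function $E(p)+\log p$ is entire, as its
derivative is $(1-e^{-p})/p$. So near $m$ the third term is $g/(2m)$ plus a smooth
function.

For the fourth term we claim that $B\in L^1(1,\infty)$ and that, for
$\chi\in C_c^\infty$,
\begin{equation}\label{claim}
\Big|\int_1^\infty\widehat\chi(t-s)B(s)\,ds\Big|\les w(x)^2\omega(t).
\end{equation}
This places it in $\mA(X,X^*)$, norm continuity following by Fourier inversion.
Let $s_0=2+2r^4$. If $s\ge s_0$, then $\tau\ge s/2$ and $0\le s-\tau\le r^2/s$, so the
mean value theorem gives $|B(s)|\les r^2s^{-2}\le s^{-3/2}\les\omega(s)$. Thus $B$ is
integrable, and by \eqref{omega} this range contributes $O(\omega(t))$. If
$1\le s\le s_0$, then $1/s\les w(x)^2\omega(s)$. By \eqref{omega}, the function
$\varphi(s)=\widehat\chi(t-s)/s$ therefore satisfies
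$$
|\varphi(s)|+|\varphi'(s)|\les\la t-s\ra^{-2}w(x)^2\omega(t),\qquad 1\le s\le s_0 .
$$
Moreover
$$
sB(s)=\frac1{2\pi m}\,\partial_s\big(\mathbf 1_{s>r}\sin m\tau-\sin ms\big),
$$
and the function in parentheses is absolutely continuous and bounded by $2$. One
integration by parts in $\int_1^{s_0}\varphi(s)\,sB(s)\,ds$ now proves
\eqref{claim}.
\end{proof}

\begin{lemma}\label{lem:R1}
Let $A(\lambda)=\mR_1^+(\lambda)-g(\lambda)\e\e^*$. Then $A-L\ell\in\mA(X,X^*)$, and
$$
vA\in\mA(X,L^2),\qquad Av^*\in\mA(L^2,X^*),\qquad S+A(m)=\mG_0+c\,\e\e^*
$$
for some constant $c$.
\end{lemma}

\begin{proof}
On constant spinors $S$ acts as $(m\beta-\mu)^{-1}$. Hence $L(\lambda)$ acts on them
as a matrix polynomial in $\lambda$, whose value at $m$ is
$\operatorname{diag}(2m,0)$. Apply $L(\lambda)$ to the expansion in
Lemma~\ref{lem:free}. Since $(\lambda-m)g\in\mA$, \eqref{R1} gives the first
assertion. The next two follow because convolution with $\ell$ commutes with $L$
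and maps $L^1\to L^2$ and $L^2\to L^\infty$.

To find $A(m)$, let $\lambda\uparrow m$. Then
$k_\lambda(x)=\frac1{2\pi}K_0(\sqrt{m^2-\lambda^2}\,|x|)$, and $K_0(u)+\log u$ has a
finite limit at $u=0$. So $k_\lambda-g/(2m)$ tends to $G_0$ plus a constant in
$L^1_{loc}$. Consequently the kernel
$$
S+A(\lambda)=(D_m+\lambda)\Big(k_\lambda-\frac g{2m}\Big)+\frac{(\lambda-m)g}{2m}
$$
tends to that of $\mG_0+c\,\e\e^*$ in the sense of distributions.
\end{proof}

The operator $M^+=U+v(S+A)v^*+g\,v\e\e^*v^*$ is unbounded as $\lambda\to m$. In its
place we invert
$$
\mM(\lambda)=\begin{pmatrix}U+v(S+A)v^*&v\e\\ \e^*v^*&-1/g\end{pmatrix}
\quad\text{on }L^2\oplus\C .
$$

\begin{lemma}\label{lem:border}
If $m$ is regular, then $\mM^{-1}\in\mA$. For $\lambda\ne m$ near $m$, the operator
$M^+(\lambda)$ is invertible and
\begin{equation}\label{key}
\Gamma^+=A-\begin{pmatrix}Av^*&\e\end{pmatrix}\mM^{-1}
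\begin{pmatrix}vA\\ \e^*\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:R1} and \ref{lem:log}, $\mM\in\mA$. With $u=v\e\ne0$, the equation
$\mM(m)(\phi,\zeta)=(\phi_0,\zeta_0)$ reads
$$
T\phi+(c\,\zeta_0+\zeta)u=\phi_0,\qquad \la\phi,u\ra=\zeta_0 .
$$
The second equation determines $(1-Q)\phi$. Since $QTQ$ is invertible, the $Q$
component of the first then determines $Q\phi$, and its $u$ component determines
$\zeta$. So $\mM(m)$ is invertible, and $\mM^{-1}\in\mA$ by Lemma~\ref{lem:wiener}.
For $\lambda\ne m$ near $m$, $M^+$ is the Schur complement of the nonzero entry
$-1/g$ in $\mM$, and is therefore invertible.

Given $f\in C_c^\infty$, let $(\phi,\zeta)=\mM^{-1}(vAf,\e^*f)$. The second row of
this system says that $\zeta=-g\,\e^*(f-v^*\phi)$. Substituting this in the first
row gives $M^+\phi=v\mR_1^+f$. Hence
$$
Af-Av^*\phi-\e\zeta=(A+g\,\e\e^*)(f-v^*\phi)=\mR_1^+(f-v^*\phi)=\Gamma^+f ,
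$$
which is \eqref{key}.
\end{proof}

\section{The weighted dispersive estimate}\label{sec:decay}

Theorem~\ref{th:main} is a consequence of the following two bounds, which are
proved in the two subsections below.

\begin{prop}\label{prop:low}
Let $V$ be Hermitian with $|V(x)|\les\la x\ra^{-\delta}$, $\delta>2$, and let $m$ be
regular. There is $\eps\in(0,m/4)$ such that, for every smooth $\chi$ supported in
$|\lambda-m|\le2\eps$,
$$
\|e^{-itH}P_{ac}(H)\chi(H)\|_{X\to X^*}\les\omega(t).
$$
\end{prop}

Fix this $\eps$, and for $N\ge2$ let $I_N=[m+\eps N/2,\,m+2\eps N]$. On $I_N$ we have
$z\approx\lambda\approx N$. Implicit constants may depend on $\eps$ but not on $N$.

\begin{prop}\label{prop:high}
Let $V$ be as in Theorem~\ref{th:main}. If $\chi_N$ is smooth and supported in
$I_N$, with $\|\chi_N\|_{C^2}\les1$, then
$$
\|e^{-itH}P_{ac}(H)\chi_N(H)\|_{X\to X^*}\les N^{7/2}\omega(t),\qquad|t|>2 .
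$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A dyadic partition of unity gives
$$
\la\lambda\ra^{-\nu}=\chi(\lambda)+\sum_{N=2,4,8,\dots}N^{-\nu}\chi_N(\lambda),
\qquad\lambda\ge m,
$$
with $\chi$ and $\chi_N$ as in the propositions. The corresponding series of
operators converges strongly on $L^2$, and the bounds are summable because
$\nu>\frac72$. Negative energies are covered by Remark~\ref{rmk:neg}(ii).
\end{proof}

\subsection{Small energies}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
By Lemmas~\ref{lem:R1} and \ref{lem:border}, $A-L\ell$ and all three factors of the
product in \eqref{key} belong to $\mA$. Hence $\Gamma^+-L\ell\in\mA(X,X^*)$.

For the other boundary value,
$k^-_\lambda=\overline{k_\lambda^+}=\bar g/(2m)+\ell+\bar a_\lambda$. Since $\omega$ is
even, $\bar a$, $1/\bar g$ and $(\lambda-m)\bar g$ belong to $\mA$. So
Lemmas~\ref{lem:R1} and \ref{lem:border} hold for the minus sign, with $\bar g$ in
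place of $g$ and with the same $\ell$. Therefore $\Gamma^+-\Gamma^-\in\mA(X,X^*)$,
and Lemma~\ref{lem:reduce} gives the result.
\end{proof}

\subsection{Large energies}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
We first show that
\begin{equation}\label{Mhigh}
\|\partial_\lambda^j(M^\pm)^{-1}\|_{L^2\to L^2}\les1,\qquad
\lambda\ge m+\eps,\quad j=0,1,2 .
\end{equation}
Invertibility and the case $j=0$ follow from \eqref{symm} and \eqref{lap}. Let
$H_0^\pm$ be the Hankel functions of order zero. The kernels
$k_\lambda^\pm(x)=\pm\frac i4H_0^\pm(z|x|)$ satisfy
$$
\partial_zk^\pm=z^{-1}x\cdot\nabla k^\pm,\qquad
\partial_z\nabla k^\pm=-zx\,k^\pm ,
$$
the second identity being Bessel's equation. Multiplying a convolution kernel by
a coordinate amounts to commuting the operator with that coordinate, which costs
one power of $\la x\ra$ in the weights. So \eqref{lap0} also holds for
$\partial_z^j(zk^\pm)$ and $\partial_z^j\nabla k^\pm$ when $\sigma>j+\frac12$. Since
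$\delta/2>\frac52$, the first two $\lambda$ derivatives of $M^\pm$ are bounded, and
\eqref{Mhigh} follows by differentiating the inverse.

Now apply Lemma~\ref{lem:reduce} with $\mu=i\Lambda N$. By \eqref{R1},
$$
\Gamma^\pm=Lk^\pm-L\,\Theta^\pm L,\qquad \Theta^\pm:=k^\pm v^*(M^\pm)^{-1}vk^\pm .
$$
Here $L=N(q_1+q_2\,NS)$, where $q_1=(\lambda-\mu)/N$ and $q_2=(\lambda^2-\mu^2)/N^2$ are
bounded in $C^2(I_N)$, and $NS$ is uniformly bounded on $X$ and $X^*$ by
\eqref{Sbound}. We absorb the factors $q_i$ into $\chi_N$. It then suffices to prove
the kernel bounds
\begin{align}
\big|[\chi_N(k^+-k^-)]^\wedge(t)(x-y)\big|&\les N^{5/2}w(x)^2w(y)^2\omega(t),
\label{high1}\\
\big|[\chi_N\Theta^\pm]^\wedge(t)(x,y)\big|&\les N^{3/2}w(x)^2w(y)^2\omega(t).
\label{high2}
\end{align}
We use the standard representations, valid for all $\rho>0$ and $j=0,1,2$,
\begin{align*}
J_0(\rho)&=e^{i\rho}\tilde h_+(\rho)+e^{-i\rho}\tilde h_-(\rho),&
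|\tilde h_\pm^{(j)}(\rho)|&\les(1+\rho)^{-\frac12-j},\\
H_0^\pm(\rho)&=e^{\pm i\rho}h_\pm(\rho),&
|h_\pm^{(j)}(\rho)|&\les\rho^{-\frac12-j}.
\end{align*}
Since $(k^+-k^-)(x-y)=\frac i2J_0(z|x-y|)$, Lemma~\ref{lem:osc} with $R=|x-y|$ gives
\eqref{high1}.

For \eqref{high2}, let $\Phi_y^\pm(u)=e^{\mp iz|y|}v(u)k_\lambda^\pm(u-y)$. Since
$\big||u-y|-|y|\big|\le|u|$, we have on $I_N$
$$
|\partial_\lambda^j\Phi^\pm_y(u)|\les N^{-1/2}\la u\ra^{j-\delta/2}|u-y|^{-1/2},
\qquad j=0,1,2.
$$
Splitting at $|u-y|=\la y\ra/2$ shows that $\int\la u\ra^{-\gamma}|u-y|^{-1}du$ is
$O(\la y\ra^{-1})$ if $\gamma>2$, and $O(1)$ if $\gamma>1$. As $\delta>5$, we obtain
$$
\|\Phi_y^\pm\|_{L^2}+\|\partial_\lambda\Phi_y^\pm\|_{L^2}\les N^{-1/2}\la y\ra^{-1/2},
\qquad \|\partial_\lambda^2\Phi_y^\pm\|_{L^2}\les N^{-1/2}.
$$
With $R=|x|+|y|$, the kernel of $\Theta^\pm$ is $e^{\pm izR}b(\lambda)$, where
$$
b=\int_{\R^2}\Phi_x^\mp(u)^*\,\big[(M^\pm)^{-1}\Phi_y^\pm\big](u)\,du .
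$$
By \eqref{Mhigh} and $\la x\ra\la y\ra\gtrsim\la R\ra$, we have
$|b|+|b'|\les N^{-1}\la R\ra^{-1/2}$ and $|b''|\les N^{-1}$. Since
$\log(2+R)\les w(x)w(y)$, Lemma~\ref{lem:osc} applied to $N\chi_Nb$ gives
\eqref{high2}.
\end{proof}

\section{Convolution bounds and an oscillatory integral}\label{sec:tech}

It remains to prove the three lemmas quoted above. The first is a version of
Wiener's lemma.

\begin{lemma}\label{lem:wiener}
The class $\mA$ contains all smooth functions, and all functions
$\int e^{i\lambda s}f(s)\,ds$ with $\|f\|\les\omega$. It is closed under products. If
$F\in\mA(Y,Y)$ and $F(m)$ is invertible, then $F^{-1}\in\mA(Y,Y)$.
\end{lemma}

\begin{proof}
If $t_1+\dots+t_n=t$, then $|t_j|\ge|t|/n$ for some $j$. So if $\|f_j\|\le C_j\omega$,
then by \eqref{omega}
\begin{equation}\label{conv}
\|f_1*\dots*f_n(t)\|\le n^3\omega(t)\sum_{j=1}^nC_j\prod_{i\ne j}\|f_i\|_{L^1}.
\end{equation}
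Smooth functions clearly belong to $\mA$. The case $n=2$ of \eqref{conv} gives the
next two assertions; for products, write $\chi FG=(\chi F)(\tilde\chi G)$ with
$\tilde\chi=1$ on the support of $\chi$.

For the last assertion, translate $m$ to $0$ and multiply by $F(0)^{-1}$, so that
$F(0)=1$. Take $\eta\in C_c^\infty$ with small support and equal to $1$ near $0$. Let
$G=\eta(1-F)$ and $G_\theta(\lambda)=\eta(\lambda/\theta)G(\lambda)$. Since
$\int\widehat G\,ds=G(0)=0$,
$$
\widehat{G_\theta}(t)=\int\theta\big[\widehat\eta(\theta t-\theta s)
-\widehat\eta(\theta t)\big]\widehat G(s)\,ds .
$$
By dominated convergence,
$$
\|\widehat{G_\theta}\|_{L^1}\le\int\|\widehat\eta(\cdot-\theta s)-\widehat\eta\|_{L^1}
\|\widehat G(s)\|\,ds\longrightarrow0\quad\text{as }\theta\to0 .
$$
Fix $\theta$ for which this norm is at most $\frac12$. We have
$\|\widehat{G_\theta}\|\le C\omega$ for some $C$, so \eqref{conv} gives
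$\|\widehat{G_\theta^n}\|\le Cn^42^{1-n}\omega$. Thus $1+\sum_{n\ge1}G_\theta^n$ belongs
to $\mA$, and it equals $F^{-1}$ near $0$.
\end{proof}

The second lemma accounts for the decay rate in Theorem~\ref{th:main}.

\begin{lemma}\label{lem:log}
With $p=-i(\lambda-m)$, the functions $p\log p$ and $1/\log p$, extended by zero at
$\lambda=m$, belong to $\mA$.
\end{lemma}

\begin{proof}
Recall that $E(p)=\int_1^\infty e^{-ps}\frac{ds}s$ differs from $-\log p$ by an entire
function. Integration by parts gives
$pE(p)=e^{-p}-\int_1^\infty e^{-ps}s^{-2}\,ds$, so $p\log p\in\mA$.

For $\operatorname{Re}p\ge0$ and $0<\theta<1$ we have
$p^\theta=\frac\theta{\Gamma(1-\theta)}\int_0^\infty(1-e^{-ps})s^{-1-\theta}\,ds$,
where in this proof $\Gamma$ is Euler's function. Integrating in $\theta$,
$$
\frac{p-1}{\log p}=\int_0^1p^\theta\,d\theta=\int_0^\infty(1-e^{-ps})f(s)\,ds,
\qquad f(s)=\int_0^1\frac{\theta s^{-1-\theta}}{\Gamma(1-\theta)}\,d\theta .
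$$
Since $\int_0^2sf(s)\,ds=\int_0^1\theta2^{1-\theta}\Gamma(2-\theta)^{-1}d\theta$ is finite,
the range $s<2$ contributes an entire function of $p$. For $s\ge2$ we use
$\Gamma(1-\theta)\ge1$ to get
$$
0\le f(s)\le\frac1s\int_0^\infty\theta e^{-\theta\log s}\,d\theta=\frac1{s\log^2s}.
$$
Hence $(p-1)/\log p\in\mA$ by Lemma~\ref{lem:wiener}. Finally, $1/(p-1)$ is smooth for
real $\lambda$.
\end{proof}

\begin{lemma}\label{lem:osc}
Let $R\ge0$, and let $b\in C^2(\R)$ be supported in $I_N$, with
$|b|+|b'|\les\la R\ra^{-1/2}$ and $|b''|\les1$. Then, with $z=\sqrt{\lambda^2-m^2}$,
$$
\Big|\int e^{-it\lambda\pm izR}\,b(\lambda)\,d\lambda\Big|
\les N^{5/2}\log^2(2+R)\,\omega(t),\qquad|t|>2 .
$$
\end{lemma}

\begin{proof}
Let $\phi=-t\lambda\pm zR$. The derivatives $z'$, $z''$, $z'''$ are bounded for
$\lambda\ge m+\eps$. Choose $c>0$ so that $c|z'|\le\frac12$ there. If $R\le c|t|$, then
$|\phi'|\ge|t|/2$ and $|\phi''|+|\phi'''|\les|t|$. Two integrations by parts bound the
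integral by $CNt^{-2}$, which suffices.

If $R\ge c|t|$, we use $|\phi''|=Rm^2z^{-3}\gtrsim RN^{-3}$ on $I_N$. By van der
Corput's lemma \cite[Chapter VIII, \S1.2]{St}, the integral is at most a constant
times
$$
\big(\min_{I_N}|\phi''|\big)^{-1/2}\big(\|b\|_{L^\infty}+\|b'\|_{L^1}\big)
\les\frac{N^{5/2}}R\les\frac{N^{5/2}}{|t|}.
$$
This also suffices, because in this case $\log(2+|t|)\les\log(2+R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and
scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 151--218.

\bibitem{Bec} M. Beceanu, \emph{Decay estimates for the wave equation in two
dimensions}, J. Differential Equations 260 (2016); arXiv:1506.01832.

\bibitem{BG} M. Beceanu and M. Goldberg, \emph{Schr\"odinger dispersive estimates for a
scaling-critical class of potentials}, Comm. Math. Phys. 314 (2012), 471--481.

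\bibitem{BC} N. Boussa\"id and A. Comech, \emph{On spectral stability of the nonlinear
Dirac equation}, J. Funct. Anal. 271 (2016), 1462--1524.

\bibitem{CDYZ} F. Cacciafesta, P. D'Ancona, Z. Yin and J. Zhang, \emph{Dispersive
estimates for Dirac equations in Aharonov--Bohm magnetic fields: massive case},
arXiv:2611.07445.

\bibitem{CNW} J. Chover, P. Ney and S. Wainger, \emph{Functions of probability
measures}, J. Analyse Math. 26 (1973), 255--302.

\bibitem{CD} T. J. Christiansen and K. Datchev, \emph{Low energy resolvent expansions in
dimension two}, arXiv:2312.13446.

\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green, \emph{Limiting absorption
principle and Strichartz estimates for Dirac operators in two and higher
dimensions}, Comm. Math. Phys. 367 (2019); arXiv:1706.05257.

\bibitem{EG1} M. B. Erdo\u{g}an and W. R. Green, \emph{A weighted dispersive estimate for
Schr\"odinger operators in dimension two}, Comm. Math. Phys. 319 (2013);
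arXiv:1202.0050.

\bibitem{EG2} M. B. Erdo\u{g}an and W. R. Green, \emph{The Dirac equation in two
dimensions: dispersive estimates and classification of threshold obstructions},
Comm. Math. Phys. 352 (2017); arXiv:1606.00871.

\bibitem{EGT} M. B. Erdo\u{g}an, W. R. Green and E. Toprak, \emph{Dispersive estimates for
massive Dirac operators in dimension two}, J. Differential Equations 264 (2018);
arXiv:1707.05459.

\bibitem{EKS} M. B. Erdo\u{g}an, J. Kraisler and A. Sagiv, \emph{Dispersive estimates for
Dirac operators with general domain walls: one and two dimensions},
arXiv:2607.22879.

\bibitem{GM} V. Georgescu and M. M\u{a}ntoiu, \emph{On the spectral theory of singular
Dirac type Hamiltonians}, J. Operator Theory 46 (2001), 289--321.

\bibitem{JN} A. Jensen and G. Nenciu, \emph{A unified approach to resolvent expansions
at thresholds}, Rev. Math. Phys. 13 (2001), 717--754.

\bibitem{Kop} E. A. Kopylova, \emph{Dispersion estimates for 2D Dirac equation},
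Asymptot. Anal. 84 (2013), 35--46.

\bibitem{Mur} M. Murata, \emph{Asymptotic expansions in time for solutions of
Schr\"odinger-type equations}, J. Funct. Anal. 49 (1982), 10--56.

\bibitem{Sc} W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators in
dimension two}, Comm. Math. Phys. 257 (2005), 87--117.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, \emph{Elementary linear algebra for advanced
spectral problems}, Ann. Inst. Fourier 57 (2007), 2095--2141.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Th} B. Thaller, \emph{The Dirac Equation}, Springer, 1992.

\end{thebibliography}

\end{document}
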